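\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Macdonald polynomials and valued quivers]
{Reflections and reciprocity for Macdonald constant terms of valued quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a two-parameter constant term to a valued acyclic quiver, a dimension vector and a weight.
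Special cases are the dimensions of spaces of semi-invariants, the structure constants of the Macdonald
polynomials, and the coefficients of $P_\la(q,t^k)$ in the basis $P_\nu(q,t)$. First, we prove a
reciprocity law which exchanges $q$ with $t$ and transposes the Cartan matrix. Second, we determine
the effect of a reflection at a source. Third, we evaluate the constant term as a product for every
Cartan matrix of finite type. This gives vanishing integrals of types $F_4$ and $G_2$.
\end{abstract}

\maketitle

\section{Introduction}

The scalar product of Macdonald theory has a homological meaning. Feigin, Kato and Makedonskyi
\cite{FKM} realize the specializations $t=0$ and $t=\infty$ of the nonsymmetric Macdonald polynomials
by dual families of modules over the Iwahori algebra, and they identify the Euler--Poincar\'e pairing
with a constant term. A derived version with both parameters is constructed in \cite{KKM}.

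Two positivity problems concern other constant terms of the same kind. Write
\[
P_\la(q,t)P_\mu(q,t)=\sum_\nu f_{\la\mu}^\nu P_\nu(q,t),\qquad
P_\la(q,t^k)=\sum_\nu a^{(k)}_{\la\nu}P_\nu(q,t).
\]
Stanley's conjecture \cite{St} is a positivity statement for the Jack limit of $f_{\la\mu}^\nu$.
Haglund's conjecture (see \cite{Y}) is a positivity statement for $a^{(k)}_{\la\nu}$ at $t=q$.
We do not prove either conjecture in general. We show that both families of coefficients belong to a
single family attached to symmetrizable Cartan matrices. We establish two symmetries of this family,
and we compute it completely in finite type, where positivity follows.

Put $\{u\}=u^{1/2}-u^{-1/2}$. The remaining notation in the next definition is explained in Section
\ref{Prelim}.

\begin{dfn}\label{def}
A \emph{valued quiver} is a finite totally ordered set $I$ with the following data.
\begin{itemize}
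\item For $i\in I$, a pair $(q_i,t_i)=(q^{e_i},t^{d_i})$ with $e_i,d_i\in\bZ_{>0}$. We set
$\ka_i=\{t_i\}/\{q_i\}$.
\item For $i\ne j$, an element $C_{ij}\in\bZ_{\ge0}[q^{\pm1/2},t^{\pm1/2}]$, invariant under the
simultaneous inversion of $q^{1/2}$ and $t^{1/2}$, such that $\ka_iC_{ij}=\ka_jC_{ji}$.
\end{itemize}
We set $c_{ij}=C_{ij}|_{q=t=1}$. The Cartan matrix has the entries $2$ on the diagonal and $-c_{ij}$
elsewhere. For $\al\in\bZ_{\ge0}^I$ and $\si\in\bZ^I$ we define
\begin{equation}\label{N}
N(\al,\si)=\Big\bra\prod_{i}(\det X_i)^{-\si_i}\prod_{i<j}\Omega[\ka_iC_{ij}X_i\bar X_j]\Big\ket .
\end{equation}
Here $X_i$ consists of $\al_i$ variables, and the bracket applies to each $X_i$ the normalized
Macdonald constant term with the parameters $(q_i,t_i)$.
\end{dfn}

An ordinary acyclic quiver is the case $e_i=d_i=1$, with $C_{ij}$ the number of arrows between $i$ and
$j$. In that case $N(\al,\si)|_{q=t}$ is the dimension of a space of semi-invariants. The coefficients
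$f_{\la\mu}^\nu$ come from star-shaped quivers. The coefficients $a^{(k)}_{\la\nu}$ come from chains with
one $k$-fold bond (Proposition \ref{arms}).

All our formulas are written in terms of
\begin{equation}\label{B}
B_i(s,n)=\prod_{a=0}^{s-1}\prod_{l=0}^{n-1}\frac{\{q_i^at_i^{l+1}\}}{\{q_i^{a+1}t_i^l\}},
\qquad s,n\ge0.
\end{equation}
The \emph{dual} valued quiver has the opposite order on $I$, the pairs $(t_i,q_i)$, and
$C^\vee_{ij}=C_{ji}$. Thus $q$ and $t$ exchange their roles and the Cartan matrix is transposed. We
denote its constant term by $N^\vee$. The first result is a reciprocity law.

\begin{thm}\label{Th1}
For $\al,\be\in\bZ_{\ge0}^I$ put $\si_j=\be_j-\sum_{i<j}c_{ij}\be_i$ and
$\tau_i=\al_i-\sum_{j>i}c_{ij}\al_j$. Then
\[
N(\al,\si)=N^\vee(\be,\tau)\prod_{i\in I}B_i(\be_i,\al_i).
\]
\end{thm}

The second result describes a reflection. Let $i$ be the least element of $I$, and put
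\[
n=\al_i,\qquad m=\sum_{j\ne i}c_{ij}\al_j,\qquad s=\max(\si_i,0).
\]
We define $\al'$ and $\si'$ by
\begin{equation}\label{step}
\al'_i=\max(m-n,0),\quad \si'_i=-s,\qquad \al'_j=\al_j,\quad \si'_j=\si_j+c_{ij}s\quad(j\ne i).
\end{equation}
Let $N'$ be the constant term for the order in which $i$ has been moved to the last place.

\begin{thm}\label{Th2}
We have $N(\al,\si)=\phi\cdot N'(\al',\si')$, where
\[
\phi=\begin{cases}
0 & \text{if $\si_i<0<n$, or if $\si_i>0$ and $m<n$},\\
B_i(s,n)/B_i(s,\al'_i) & \text{otherwise}.
\end{cases}
\]
\end{thm}

The step \eqref{step} can be repeated, running through $I$ cyclically. Let $\phi_1,\phi_2,\dots$ be
the resulting factors. By a \emph{hook product} we mean a finite product of ratios
$\{q^at^b\}/\{q^ct^d\}$ with $(a,b),(c,d)\in\bZ_{\ge0}^2\setminus\{0\}$. A hook product is positive for
$0<q,t<1$.

\begin{thm}\label{Th3}
Suppose that the Cartan matrix is of finite type. For any $\al$ and $\si$, the dimension vector becomes
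zero after a finite number $L$ of steps, and
\[
N(\al,\si)=\phi_1\phi_2\cdots\phi_L .
\]
In particular, $N(\al,\si)$ is zero or a hook product. Which case occurs depends only on $\al$, $\si$,
the order and the Cartan matrix.
\end{thm}

\begin{cor}\label{cor}
The coefficient $a^{(k)}_{\la\nu}$ is zero or an explicit hook product in each of the following cases:
\begin{enumerate}
\item $k=2$, and $\la$ or $\nu$ is a rectangle $($types $B$ and $C)$;
\item $k=2$, and each of $\la,\nu$ has at most two distinct nonzero parts $($type $F_4)$;
\item $k=3$, and both $\la$ and $\nu$ are rectangles $($type $G_2)$.
\end{enumerate}
In the last case, for $\la=(r^h)$ and $\nu=(s^n)$ with $rh=sn>0$, the coefficient is nonzero if and only
if $n/h\in\{1,\frac32,2,3\}$.
\end{cor}

Let us compare these statements with earlier work. For an ordinary quiver and $q=t$, Theorem \ref{Th1} is
the reciprocity of Derksen and Weyman \cite{DW}. Our proof deforms the Schubert calculus argument of
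Derksen, Schofield and Weyman \cite{DSW}. In the same case Theorem \ref{Th2} is the castling transform
\cite{SK,Kac}. Reducing a dimension vector by a Coxeter element is the method of \cite{BGP,DR}.

The arms of our quivers reproduce the integral formula of Awata, Odake and Shiraishi \cite{AOS}. The
integrand of \eqref{N} is of the kind given by screening operators of deformed $W$-algebras \cite{FR},
and it is a relative of the Selberg integrands of \cite{MV,W}.

Integrals of the classical types $B$, $C$, $D$ occur among the vanishing integrals of Rains \cite{R} and
Rains--Vazirani \cite{RV}; see also \cite{Ven}, and \cite{Rect} for type $D$. Product formulas for
$f_{\la\mu}^\nu$ in multiplicity one have been announced by Safonkin and by Mickler (see \cite{Saf}).
So we claim no priority for Corollary \ref{cor}(1), or for Theorem \ref{Th3} in the simply-laced
star-shaped cases. We are not aware of earlier versions of Theorem \ref{Th1} with two parameters, or of
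the evaluations of types $F_4$ and $G_2$.

Section \ref{Prelim} lists the facts about Macdonald polynomials that we need. Theorem \ref{Th1} is
proved in Section \ref{Rec}, and Theorems \ref{Th2} and \ref{Th3} in Section \ref{Refl}. Section
\ref{Coef} treats the coefficients $f_{\la\mu}^\nu$ and $a^{(k)}_{\la\nu}$ and proves Corollary
\ref{cor}. The Appendix interprets \eqref{N} as an Euler characteristic for truncated current algebras.

\section{Preliminaries}\label{Prelim}

\subsection{Alphabets}
We work over $\bK=\mathbb Q(q^{1/2},t^{1/2})$. An alphabet is a finite sum of monomials, called its
letters, with repetitions allowed. For an alphabet $A$, we write $\bar A$ for the sum of the inverse
letters and $\det A$ for the product of the letters. A symmetric function is evaluated at $A$ by
substituting the letters for the variables. We set $\Omega[Z]=\exp\sum_{r\ge1}Z^{(r)}/r$, where $Z^{(r)}$
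is obtained from $Z$ by raising every variable, including $q^{1/2}$ and $t^{1/2}$, to the power $r$.

Each $C_{ij}$ is an alphabet with $c_{ij}$ letters. It satisfies $\bar C_{ij}=C_{ij}$, and hence
$\det C_{ij}=1$. An example of such an alphabet is $[k]_u=\{u^k\}/\{u\}$.

\subsection{Macdonald polynomials}
Let $\Lambda$ be the ring of symmetric functions over $\bK$. Let $P_\la=P_\la(q,t)$ be the monic
Macdonald functions, and put $P^\vee_\la=P_\la(t,q)$. For a box of $\la$ we denote its arm, leg, coarm
and coleg by $a,l,a',l'$. We set
\[
\ka=\frac{\{t\}}{\{q\}},\qquad b_\la=\prod_{\square\in\la}\frac{\{q^at^{l+1}\}}{\{q^{a+1}t^l\}},\qquad
Q_\la=b_\la P_\la .
\]
Our $b_\la$ and $Q_\la$ are $(q/t)^{|\la|/2}$ times those of \cite{Mac}. The product \eqref{B} is
$b_{(s^n)}$ for the parameters $(q_i,t_i)$. Let $\omega$ be the automorphism of $\Lambda$ given on the
power sums by $\omega(p_r)=(-1)^{r-1}p_r/\ka^{(r)}$. Its inverse is the same map with $q$ and $t$
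exchanged. By \cite[VI (4.13), (5.1), (5.4), (6.19)]{Mac},
\begin{gather}
\Omega[\ka XY]=\sum_\la Q_\la(X)P_\la(Y),\label{Cauchy}\\
\omega(Q_\la)=P^\vee_{\la'},\label{omega}\\
\prod_{x\in X,\ y\in Y}(1+xy)=\sum_\la P_\la(X)P^\vee_{\la'}(Y).\label{dualCauchy}
\end{gather}

Let $X=x_1+\dots+x_n$. Then $P_\la(X)=0$ if $\ell(\la)>n$, and
$P_{\la+(1^n)}(X)=\det X\cdot P_\la(X)$ if $\ell(\la)\le n$ \cite[VI (4.10), (4.17)]{Mac}. The second
formula extends the definition of $P_\la(X)$ to all weakly decreasing $\la\in\bZ^n$. These elements form
a basis of the symmetric Laurent polynomials.

\subsection{The constant term}
Let $\bra f\ket_n$ be the coefficient of $P_0=1$ in the expansion of $f$ in this basis. For $0<q,t<1$ it
is the average of $f$ over the unit torus with the weight
$\prod_{a\ne b}(x_a/x_b;q)_\infty/(tx_a/x_b;q)_\infty$. For partitions with at most $n$ parts,
\cite[VI (9.5) and \S9, Example 1]{Mac} gives
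\begin{equation}\label{orth}
\bra P_\la(X)P_\mu(\bar X)\ket_n=\delta_{\la\mu}\,g_{\mu,n},\qquad
g_{\mu,n}=\frac1{b_\mu}\prod_{\square\in\mu}\frac{\{q^{a'}t^{n-l'}\}}{\{q^{a'+1}t^{n-l'-1}\}} .
\end{equation}
Note that $g_{\mu,n}$ is a hook product.

The substitution $X\mapsto\bar X$ preserves the weight. It permutes the monomial symmetric Laurent
polynomials compatibly with the dominance order. A monic triangular orthogonal basis is unique, so
$P_\la(\bar X)=P_{(-\la_n,\dots,-\la_1)}(X)$. In particular, if an alphabet $A$ has $m$ letters, then
\begin{equation}\label{compl}
P_{(s^n)}(A)=(\det A)^s\,P_{(s^{m-n})}(\bar A),\qquad 0\le n\le m,\quad s\ge0.
\end{equation}

\begin{lem}\label{basic}
Let $\ell(\mu)\le n$ and $s\ge0$. For every alphabet $A$ independent of $X$ we have
\[
\big\bra(\det X)^{-s}P_\mu(\bar X)\,\Omega[\ka XA]\big\ket_n=g_{\mu,n}\,Q_{\mu+(s^n)}(A).
\]
The same holds with $X$ and $\bar X$ exchanged.
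\end{lem}

\begin{proof}
We have $(\det X)^{-s}P_\mu(\bar X)=P_{\mu+(s^n)}(\bar X)$, and this polynomial has the same norm as
$P_\mu$. Now apply \eqref{Cauchy} and \eqref{orth}.
\end{proof}

\subsection{Valued quivers}\label{vq}
A superscript $(i)$ indicates the parameters $(q_i,t_i)$.

The expression \eqref{N} is a finite sum. To see this, discard the vertices with $\al_i=0$ and take the
term of degree $u_{ij}\ge0$ in the kernel indexed by $i<j$. The constant term vanishes unless
$\sum_{j>i}u_{ij}=\si_i+\sum_{j<i}u_{ji}$ for all $i$. By induction on $i$, these equations have
finitely many solutions. Hence the constant terms in the different $X_i$ can be taken in any order.
Inverting all variables shows that
\begin{equation}\label{inv}
N(\al,\si)\ \text{is unchanged if we reverse the order of $I$ and replace $\si$ by $-\si$.}
\end{equation}

Put $\theta_i=d_i/e_i$. Dividing $\ka_iC_{ij}=\ka_jC_{ji}$ by $\ka$ and setting $q=t=1$, we get
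$\theta_ic_{ij}=\theta_jc_{ji}$. So the Cartan matrix is symmetrizable, and it is of finite type exactly
when the form
\begin{equation}\label{form}
\mathsf q(\al)=\sum_i\theta_i\al_i^2-\sum_{i<j}\theta_ic_{ij}\al_i\al_j
\end{equation}
is positive definite. Every symmetrizable generalized Cartan matrix occurs: if $d_ic_{ij}=d_jc_{ji}$,
take $e_i=1$ and $C_{ij}=[c_{ij}]_{t_i}$. The dual data do form a valued quiver, because
$\ka_i^\vee=\ka_i^{-1}$ and $\ka_i^{-1}C_{ji}=\ka_j^{-1}C_{ij}$.

\section{Reciprocity}\label{Rec}

We express both sides of Theorem \ref{Th1} as the top coefficient of one element in a finite-dimensional
algebra. For an ordinary quiver and $q=t$, this algebra is the cohomology of a product of Grassmannians,
and the element is the Euler class used in \cite{DSW}.

\subsection{Truncated algebras}
Fix $n,s\ge0$. Let $X$ consist of $n$ variables and $Y$ of $s$ variables. The span of the $P_\la$ with
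$\ell(\la)>n$ is the kernel of the homomorphism $f\mapsto f(X)$. By \eqref{omega}, the span of the $P_\la$
with $\la_1>s$ is the kernel of $f\mapsto(\omega f)(Y)$. Thus both spans are ideals. Let $H(n,s)$ be the
quotient of $\Lambda$ by their sum. It has the basis $\{P_\la\}_{\la\subset(s^n)}$, and there are algebra
homomorphisms
\begin{align*}
\pi&:\bK[X]^{S_n}\to H(n,s), & \pi(P_\la(X))&=P_\la,\\
\pi^\vee&:\bK[Y]^{S_s}\to H(n,s), & \pi^\vee(P^\vee_{\la'}(Y))&=Q_\la .
\end{align*}
Let $\int:H(n,s)\to\bK$ be the coefficient of $P_{(s^n)}$. For a symmetric polynomial $f$ we have
\begin{equation}\label{top}
\int\pi(f)=\big\bra(\det X)^{-s}f(X)\big\ket_n .
\end{equation}

Let $H^\vee(s,n)$ and $\int^\vee$ be the same objects with $q\leftrightarrow t$ and $n\leftrightarrow s$.
The map $\omega$ induces an isomorphism $H(n,s)\to H^\vee(s,n)$, under which $\pi$ and $\pi^\vee$ exchange
their roles. It sends $Q_{(s^n)}$ to $P^\vee_{(n^s)}$. Therefore
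\begin{equation}\label{twotops}
\int h=b_{(s^n)}\int^\vee\omega(h),\qquad h\in H(n,s).
\end{equation}

\subsection{The Euler class}
Let $\al,\be,\si$ be as in Theorem \ref{Th1}. For $i\in I$, let $H_i$ be the algebra $H(\al_i,\be_i)$ for
the parameters $(q_i,t_i)$. We denote its alphabets by $X_i,Y_i$ and its maps by $\pi_i,\pi_i^\vee$. For
$i<j$ we put
\[
R_{ij}=\prod_{y\in Y_i}\ \prod_{x\in X_j}\ \prod_{c\in C_{ij}}(y+cx),\qquad
E=\prod_{i<j}(\pi_i^\vee\otimes\pi_j)(R_{ij})\in\bigotimes_{i\in I}H_i .
\]
We write $\int$ also for the tensor product of the functionals on the $H_i$.

\begin{prop}\label{Euler}
We have $N(\al,\si)=\int E$.
\end{prop}

\begin{proof}
For $i<j$ consider
\[
K_{ij}=(\det X_j)^{c_{ij}\be_i}\sum_\nu Q_\nu^{(i)}(X_i)\,P_\nu^{(i)}(C_{ij}\bar X_j).
\]
By \eqref{Cauchy} and the definition of $\si$,
\begin{equation}\label{NK}
N(\al,\si)=\Big\bra\prod_i(\det X_i)^{-\be_i}\prod_{i<j}K_{ij}\Big\ket .
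\end{equation}
Let $K^\circ_{ij}$ be the part of $K_{ij}$ with $\nu_1\le\be_i$. It is a finite sum. Since $P_\nu$ has
degree at most $\nu_1$ in each letter, $K^\circ_{ij}$ is a polynomial in $X_j$ as well as in $X_i$.

We claim that every $K_{ij}$ in \eqref{NK} may be replaced by $K^\circ_{ij}$. We make the replacements
in increasing order of $i$. Suppose that this has been done for all first indices smaller than $i$.
Apart from $(\det X_i)^{-\be_i}$, the factors which involve $X_i$ are the $K^\circ_{hi}$ with $h<i$ and the
$K_{ij}$ with $j>i$. All their terms are symmetric polynomials in $X_i$. So, by \eqref{top}, the constant
term in $X_i$ factors through the algebra homomorphism $\pi_i$. This homomorphism kills
$Q_\nu^{(i)}(X_i)$ whenever $\nu_1>\be_i$. Hence these terms can be dropped from every $K_{ij}$ with
$j>i$, and the claim follows. Applying \eqref{top} at all the vertices, we obtain
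\[
N(\al,\si)=\int\prod_{i<j}(\pi_i\otimes\pi_j)(K^\circ_{ij}).
\]

On the other hand, \eqref{dualCauchy} and $\det C_{ij}=1$ give
\[
R_{ij}=(\det X_j)^{c_{ij}\be_i}\sum_{\nu_1\le\be_i}P^{(i)\vee}_{\nu'}(Y_i)\,P^{(i)}_\nu(C_{ij}\bar X_j).
\]
Since $\pi_i^\vee(P^{(i)\vee}_{\nu'}(Y_i))=\pi_i(Q_\nu^{(i)}(X_i))$, we conclude that
$(\pi_i^\vee\otimes\pi_j)(R_{ij})=(\pi_i\otimes\pi_j)(K^\circ_{ij})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We apply Proposition \ref{Euler} to the dual valued quiver, with $\al$ and $\be$ exchanged. The weight
which appears there is $\tau$. For $i<j$, the vertex $j$ precedes $i$ in the dual order, and
$C^\vee_{ji}=C_{ij}$. So the corresponding factor is
\[
R^\vee_{ji}=\prod_{x\in X_j}\ \prod_{y\in Y_i}\ \prod_{c\in C_{ij}}(x+cy).
\]
This equals $R_{ij}$, because $\bar C_{ij}=C_{ij}$ and $\det C_{ij}=1$. Hence the tensor product of the
maps $\omega^{(i)}$ sends $E$ to the Euler class of the dual quiver. The theorem now follows from
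\eqref{twotops}.
\end{proof}

\begin{rem}
Every $\si\in\bZ^I$ comes from a unique $\be\in\bZ^I$. Suppose that all $\al_i$ are positive and that
$\be$ has a negative entry. Run the proof of Proposition \ref{Euler} up to the first $i$ with $\be_i<0$.
All the remaining terms have positive degree in $X_i$, so $N(\al,\si)=0$. Thus Theorem \ref{Th1} covers
all nonzero values of $N$.
\end{rem}

\section{Reflections}\label{Refl}

\subsection{One step}

\begin{proof}[Proof of Theorem \ref{Th2}]
Put $A=\sum_{j\ne i}C_{ij}\bar X_j$. This alphabet has $m$ letters, and
\[
\bar A=\sum_{j\ne i}C_{ij}X_j,\qquad \det A=\prod_{j\ne i}(\det X_j)^{-c_{ij}}.
\]
Since $i$ is the least vertex, the constant term in $X_i$ contributes to $N(\al,\si)$ the factor
\[
V=\big\bra(\det X_i)^{-\si_i}\,\Omega[\ka_iX_iA]\big\ket_n .
\]
In $N'(\al',\si')$ the vertex $i$ is the greatest. We use $\ka_jC_{ji}=\ka_iC_{ij}$ and Lemma
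\ref{basic}. The constant term in the new alphabet $X_i$, together with the change from $\si_j$ to
$\si'_j$ for $j\neq i$, contributes
\[
V'=(\det A)^s\big\bra(\det X_i)^{s}\,\Omega[\ka_i\bar X_i\bar A]\big\ket_{\al'_i}
=B_i(s,\al_i')\,(\det A)^s\,P^{(i)}_{(s^{\al'_i})}(\bar A).
\]
All other factors of the two integrands agree. So it suffices to prove that $V=\phi V'$.

If $\si_i<0<n$, then all the terms in $V$ have positive degree in $X_i$, and $V=0$. In the other cases
with $\si_i\le0$ we have $s=0$ and $V=V'=\phi=1$.

Let $\si_i=s>0$. Then $V=B_i(s,n)P^{(i)}_{(s^n)}(A)$ by Lemma \ref{basic}. This vanishes if $m<n$. If
$m\ge n$, then $\al'_i=m-n$, and $V=\phi V'$ by \eqref{compl}.
\end{proof}

\subsection{Finite type}

\begin{proof}[Proof of Theorem \ref{Th3}]
We have $N(0,\si)=1$ for every $\si$ and every order. By Theorem \ref{Th2}, it remains to show that the
dimension vector becomes zero.

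As a function of $n=\al_i$, the form \eqref{form} equals $\theta_i\,n(n-m)$ plus a constant. If $m\ge n$,
the step \eqref{step} acts on $\al$ as the simple reflection at $i$ and preserves $\mathsf q(\al)$. If
$m<n$, it replaces $n$ by $0$ and strictly decreases $\mathsf q(\al)$. The form is positive definite, so
only finitely many lattice vectors lie below a given value. Hence the second case occurs finitely many
times.

After its last occurrence, every $|I|$ consecutive steps starting at a fixed vertex act by the same
Coxeter element $w$. Thus we reach a vector $\gamma$ such that $w^p\gamma\in\bZ^I_{\ge0}$ for all
$p\ge0$.

The element $w$ has no nonzero fixed vector. Indeed, each coordinate is changed by only one of the
reflections in $w$. So a vector fixed by $w$ is fixed by all simple reflections, and it lies in the
radical of $\mathsf q$. The Weyl group is finite, so $w$ has a finite order $h$. The vector
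$\sum_{p=0}^{h-1}w^p\gamma$ is fixed by $w$, and therefore it is zero. All its summands are nonnegative,
which forces $\gamma=0$.
\end{proof}

\begin{rem}
For a Cartan matrix of any type, the same product formula holds whenever the steps \eqref{step} take
$\al$ to zero. By \eqref{inv}, one may also run through $I$ in the opposite direction.
\end{rem}

\section{Structure constants and connection coefficients}\label{Coef}

\subsection{Arms}
Let $\la$ and $\nu$ be nonempty partitions with $u$ and $v$ distinct nonzero parts. We write them as sums
of nonempty rectangles:
\[
\nu=\sum_{p=1}^v(s_p^{n_p}),\quad n_1<\dots<n_v,\qquad
\la=\sum_{p=1}^u(r_p^{h_p}),\quad h_1>\dots>h_u .
\]
Let $I=\{1,\dots,v+u\}$. The first $v$ vertices carry the pair $(q,t)$, and the others carry $(q,t^k)$.
We put $C_{v,v+1}=[k]_t$. All the other $C_{ij}$ with $|i-j|=1$ are equal to $1$, and the remaining ones
are zero. Finally, we set
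\begin{equation}\label{chain}
\al=(n_1,\dots,n_v,h_1,\dots,h_u),\qquad \si=(s_1,\dots,s_v,-r_1,\dots,-r_u).
\end{equation}
For $k=1$ and a third partition $\mu$, we obtain a star by attaching to the vertex $v$ a second chain of
later vertices, built from $\mu$ in the same way as from $\la$.

\begin{prop}\label{arms}
For the chain \eqref{chain}, the constant term $N(\al,\si)$ equals $a^{(k)}_{\la\nu}$ times a hook
product. For the star, it equals $f_{\la\mu}^\nu$ times a hook product.
\end{prop}

\begin{proof}
Put $\nu_{(p)}=\sum_{j\le p}(s_j^{n_j})$ and $\la_{(p)}=\sum_{j\ge p}(r_j^{h_j})$. We take the constant
terms at the vertices $1,\dots,v-1$ in this order, using Lemma \ref{basic} each time. Together with
$(\det X_v)^{-s_v}$, this gives
\[
P_\nu(\bar X_v)\prod_{p<v}g_{\nu_{(p-1)},n_p}\,b_{\nu_{(p)}} .
\]
The kernel joining $v$ and $v+1$ is the Cauchy kernel for $(q,t^k)$, since $\ka[k]_t=\{t^k\}/\{q\}$. So the
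constant terms at $v+u,\dots,v+1$ give
\[
P_\la(X_v;q,t^k)\prod_{p\le u}\big(g_{\la_{(p+1)},h_p}\,b_{\la_{(p)}}\big)\big|_{t\mapsto t^k}.
\]
By \eqref{orth}, the last constant term is
$\bra P_\la(X_v;q,t^k)P_\nu(\bar X_v)\ket_{n_v}=a^{(k)}_{\la\nu}\,g_{\nu,n_v}$. For the star, the second
chain inserts a hook product times $P_\mu(X_v)$, and the last constant term becomes
$f_{\la\mu}^\nu\,g_{\nu,n_v}$.
\end{proof}

\subsection{Two rectangles}
Let $u=v=1$. We write $B$ and $B'$ for the products \eqref{B} with the parameters $(q,t)$ and $(q,t^k)$.
For positive integers with $sn=rh$ we put
\[
F(n,s;h,r)=N\big((n,h),(s,-r)\big)=B'(r,h)\,a^{(k)}_{(r^h),(s^n)} .
\]
Theorem \ref{Th2} and \eqref{inv} show that $F=0$ unless $h\le n\le kh$, and that in this range
\begin{align}
F(n,s;h,r)&=\frac{B(s,n)}{B(s,kh-n)}\,F(kh-n,s;h,ks-r),\label{moveX}\\
F(n,s;h,r)&=\frac{B'(r,h)}{B'(r,n-h)}\,F(n,r-s;n-h,r).\label{moveY}
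\end{align}
Here $F(0,s;h,0)=F(n,0;0,r)=1$.

\begin{prop}\label{ranktwo}
Let $k\ge1$, and suppose that $n^2-knh+kh^2>0$. Then $a^{(k)}_{(r^h),(s^n)}$ is a hook product if $(n,h)$
is proportional to a real root, and it is zero otherwise.
\end{prop}

\begin{proof}
The moves \eqref{moveX} and \eqref{moveY} act on $(n,h)$ as the two simple reflections. They preserve
$2(n^2-knh+kh^2)=n(2n-kh)+kh(2h-n)$. This number is positive, so $2n>kh$ or $2h>n$. Hence one of the two
reflections decreases $n+h$. We repeat this until a coordinate is no longer positive. If that coordinate
is zero, then the original vector is proportional to a real root and $F$ is a hook product. If it is
negative, then $F=0$. In this case the two coordinates have opposite signs, so the vector is not
proportional to a root.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $k=2$, the chain \eqref{chain} is of type $B$ or $C$ if $u=1$ or $v=1$, and of type $F_4$ if $u=v=2$.
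For $k=3$ and $u=v=1$ it is of type $G_2$. The first assertion follows from Theorem \ref{Th3} and
Proposition \ref{arms}. The roots of $G_2$ with two positive coordinates are $(1,1)$, $(3,2)$, $(2,1)$ and
$(3,1)$. So the last assertion follows from Proposition \ref{ranktwo}.
\end{proof}

\begin{example}[Type $G_2$]
The coefficient is $1$ if $n=h$. The moves \eqref{moveX} and \eqref{moveY} give the other three nonzero
cases:
\begin{gather*}
a^{(3)}_{((3p)^m),(p^{3m})}=a^{(3)}_{((3p)^{2m}),((2p)^{3m})}=\frac{B(p,3m)}{B'(3p,m)},\\
a^{(3)}_{((2p)^m),(p^{2m})}=\frac{B(p,2m)\,B'(p,m)}{B(p,m)\,B'(2p,m)} .
\end{gather*}
At $t=q$ we have $B=1$. Let $J_\la=P_\la\prod_{\square\in\la}(1-q^at^{l+1})$ be the integral form. In
these cases the coefficient of the Schur function $s_\nu$ in $J_\la(q,q^3)/(1-q)^{|\la|}$ equals
\[
\prod_{\square\in S}q\,\frac{1-q^{a+1+3l}}{1-q}\ \prod_{\square\in\la\setminus S}\frac{1-q^{a+3l+3}}{1-q}.
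\]
Here $S$ is given by $l<m$ in the first two cases and by $a\ge p$ in the third. This is a polynomial with
nonnegative coefficients, as Haglund's conjecture predicts.
\end{example}

\begin{example}[Type $F_4$]
Let $k=2$, $\la=(3,1)$ and $\nu=(2,1,1)$. Then $\al=(1,3,2,1)$ and $\si=(1,1,-1,-2)$. The first three
rounds of four steps give
\[
\begin{array}{c|ccc}
\al & (2,3,2,1) & (1,2,1,0) & (1,1,0,0)\\
\si & (1,1,-2,-1) & (1,0,-1,-1) & (0,0,-1,0)
\end{array}
\]
and all later factors are $1$. At $t=q$ we get $N=B'(1,1)^2B'(2,2)/B'(2,1)$, which tends to $20/3$ as
$q\to1$. The hook product of Proposition \ref{arms} tends to $12$. So the coefficient of $s_{211}$ in the
monic Jack polynomial $P_{31}$ with parameter $1/2$ is $5/9$. This agrees with the expansion
$P_{31}=m_{31}+\frac43m_{22}+\frac{26}9m_{211}+\cdots$.
\end{example}

\appendix
\section{Truncated current algebras}

Consider an ordinary acyclic quiver, and let $t=q^k$. Put
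\[
\fg=\bigoplus_i\mathfrak{gl}_{\al_i},\qquad
M=\bigoplus_{i<j}\big(\bC^{\al_i}\otimes(\bC^{\al_j})^*\big)^{\oplus c_{ij}},\qquad R=\bC[z]/(z^k).
\]
We give $\fg\otimes z^p$ the degree $p$, and $M\otimes z^p$ the degree $p+(1-k)/2$. For a graded
$\fg\otimes R$-module $U$, let $\chi(U)$ be the graded Euler characteristic of the relative homology
$H_\bullet(\fg\otimes R,\fg;U)$. We view $\det^{-\si}$ as a character of $\fg\otimes R$ which is trivial on
$\fg\otimes zR$.

\begin{prop}
We have $N(\al,\si)|_{t=q^k}=\chi\big(S(M\otimes R)\otimes\det^{-\si}\big)/\chi(\bC)$.
\end{prop}

\begin{proof}
The relative homology is computed by the complex $(\bigwedge(\fg\otimes zR)\otimes U)_\fg$. For the two
modules in question this complex is finite-dimensional, by the degree count of \S\ref{vq}. By the Weyl
integration formula, $\chi(U)$ is the ordinary constant term of
\[
\operatorname{ch}U\cdot\prod_i\frac{(q;q)_{k-1}^{\al_i}}{\al_i!}\prod_{a\ne b}(x_{ia}/x_{ib};q)_k .
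\]
Up to a scalar, the second factor is the Macdonald weight at $t=q^k$. Finally, $\ka=[k]_q$ at $t=q^k$, so
$\operatorname{ch}S(M\otimes R)=\prod_{i<j}\Omega[\ka\,c_{ij}X_i\bar X_j]$.
\end{proof}

For $k=1$ this is the multiplicity of $\det^\si$ in $S(M)$. A hook product does not vanish at $t=q$.
Hence, for a Dynkin quiver, Theorem \ref{Th3} shows that $N(\al,\si)\ne0$ if and only if $S(M)$ contains a
nonzero semi-invariant of weight $\si$.

\end{document}
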